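# Wieber's structure theorems from Cramer's rule and Cartan's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wieber determined two modules of $\mathrm{Sym}^2$-valued Siegel modular forms for Igusa's group $\Gamma_2[2,4]$. We give one short proof of both theorems, including the defining relations and the Hilbert functions. Cramer's rule shows that every invariant homogeneous differential form on the cone $\mathbb H_2\times\mathbb C^*$ is a polynomial form in four theta constants, and Cartan's formula does the rest. The Igusa–Runge theorem on scalar forms is not assumed. It follows from the same argument.

## 1. Introduction

### The theorem

Let $\mathbb H$ be the Siegel half-space of genus two, with points $Z=\begin{pmatrix}Z_0&Z_1\\ Z_1&Z_2\end{pmatrix}$. Igusa's group $\Gamma=\Gamma_2[2,4]$ consists of the matrices $M=\begin{pmatrix}A&B\\ C&D\end{pmatrix}\in \mathrm{Sp}_4(\mathbb Z)$ with $M\equiv 1 \pmod 2$ for which the diagonals of $AB^t$ and $CD^t$ are divisible by $4$. It is normal in $\mathrm{Sp}_4(\mathbb Z)$.

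Write $Z[n]=n^tZn$. The theta constants of the second kind are
$$f_a(Z)=\sum_{n\in\mathbb Z^2,\ n\equiv a\ (2)}e^{\pi iZ[n]/2}.$$
For $a=(0,0),(1,0),(0,1),(1,1)$ we call them $f_0,f_1,f_2,f_3$. The classical theta transformation law [I, R] gives a multiplier system $v$ on $\Gamma$, with $v^4=1$, such that
$$f_a(MZ)=j(M,Z)f_a(Z),\qquad j(M,Z)=v(M)\sqrt{\det(CZ+D)}.$$

For $r\in\mathbb Z$, let $\mathcal M_r^+$ be the space of holomorphic maps $F$ from $\mathbb H$ to the symmetric $2\times2$ matrices such that
$$F(MZ)=j(M,Z)^r\,(CZ+D)F(Z)(CZ+D)^t\qquad(M\in\Gamma).\tag{1}$$
Define $\mathcal M^-_r$ in the same way with $v^2j^r$ in place of $j^r$. The sums $\mathcal M^\pm=\bigoplus_r\mathcal M_r^\pm$ are graded modules over $R=\mathbb C[f_0,\dots,f_3]$.

Put $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. Symmetric matrices of functions correspond bijectively to 1-forms, and to 2-forms, through
$$\begin{aligned}
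\alpha(F)&=\operatorname{tr}(F\,dZ)=F_{11}\,dZ_0+2F_{12}\,dZ_1+F_{22}\,dZ_2,\\
\beta(F)&=\tfrac12\operatorname{tr}(F\,dZ\wedge J\,dZ)=F_{11}\,dZ_0\wedge dZ_1+F_{12}\,dZ_0\wedge dZ_2+F_{22}\,dZ_1\wedge dZ_2.
\end{aligned}$$
The Rankin–Cohen brackets are defined by
$$\alpha(\{f,g\})=f\,dg-g\,df,\qquad \beta(\{f,g,h\})=f\,dg\wedge dh-g\,df\wedge dh+h\,df\wedge dg.$$
These are the differential forms underlying the brackets of [W]. The matrices printed there differ from ours by constant changes of coordinates in $\mathrm{Sym}^2\mathbb C^2$. We use the coordinates in which (1) holds literally.

**Theorem 1 (Wieber [W]).**

(a) *The $R$-module $\mathcal M^+$ is generated by the six brackets $\{f_a,f_b\}$, $a<b$. The $R$-module $\mathcal M^-$ is generated by the four brackets $\{f_a,f_b,f_c\}$, $a<b<c$.*

(b) *Defining relations are, respectively,*
$$f_a\{f_b,f_c\}-f_b\{f_a,f_c\}+f_c\{f_a,f_b\}=0\qquad(a<b<c),$$
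$$f_0\{f_1,f_2,f_3\}-f_1\{f_0,f_2,f_3\}+f_2\{f_0,f_1,f_3\}-f_3\{f_0,f_1,f_2\}=0.$$

(c) *With the convention $\binom nk=0$ for $n<k$,*
$$\dim\mathcal M_r^+=3\binom{r+1}3+2\binom r2+\binom{r-1}1,\qquad \dim\mathcal M_r^-=3\binom{r-2}3+\binom{r-3}2.$$

### Previous proofs

Wieber starts from the Igusa–Runge embedding $\Gamma\backslash\mathbb H\subset\mathbb P^3$. He determines which rational tensors with poles on ten quadrics become holomorphic on $\mathbb H$. This settles an arithmetic progression of weights, and an intersection of four modules gives the other weights. The relations need a further argument.

The simplest earlier proof that I know is due to Freitag and Salvati Manni [FS, §§3–4]. They assume Runge's structure theorem for scalar forms and use the identification of the Jacobian of the $f_a$ with Igusa's form $\chi_5$. They expand a form in three brackets on each chart $f_a\neq0$, bound the denominators by Cramer's rule, and intersect the four resulting modules. This is done once for $\mathcal M^+$ and once for $\mathcal M^-$. The relations are stated there without a new proof.

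### What is new

The contribution is the proof. On the four-dimensional cone over $\mathbb H$, the differentials of all four theta constants form a basis over the meromorphic functions, and we show that invariant forms have *polynomial* coefficients in this basis (Theorem 2). This has three consequences.

- The charts, the denominators and the module intersections disappear.
- Parts (a), (b) and (c), for both signs and all weights, follow from the single identity $\omega=\frac1s\,\iota\, d\omega$.
- The proof needs only one divisibility lemma, which we prove directly in §4. We do not use Runge's theorem, the embedding in $\mathbb P^3$, or $\chi_5$ and its divisor.

A reader who grants Runge's theorem, as [FS] does, can replace §4 by the few lines of Remark 1.

Several ideas are borrowed. The model for Theorem 2 is Solomon's theorem on invariant differential forms of finite reflection groups [So]. Its scalar case is an instance of the modular Jacobian method of Aoki–Ibukiyama, Vinberg and Wang; see [Wa]. The description of the span of the $\{f_a,f_b\}$ by the equation $\sum f_aP_a=0$ is an observation of Weselmann recorded in [W]. Step 1 of §4 is the genus two case of a known rank statement for second order theta functions; see [Sa].

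Besides the theta transformation law, we quote two textbook facts.

**(A)** A holomorphic scalar modular form of integral weight $k\le 0$ for a congruence subgroup of $\mathrm{Sp}_4(\mathbb Z)$ is constant, and it is zero if $k<0$ [F].

**(B)** (Weil; see [BL, Cor. 11.8.2].) A principally polarized abelian surface is either a polarized product of two elliptic curves or the Jacobian of a smooth curve of genus two. In the second case its theta divisor is that curve.

## 2. Modular forms as differential forms on the cone

Let $\Gamma$ act on $X=\mathbb H\times\mathbb C^*$ by
$$M(Z,t)=\bigl(MZ,\ t/j(M,Z)\bigr).$$
The four functions $x_a=tf_a(Z)$ are invariant.

A differential form on $X$ is *homogeneous of degree $s\in\mathbb Z$* if $t\mapsto\lambda t$ multiplies it by $\lambda^s$. Let $\Omega^p_s$ be the space of $\Gamma$-invariant holomorphic $p$-forms on $X$ that are homogeneous of degree $s$.

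Let $\iota$ be contraction with the invariant vector field $t\,\partial/\partial t$. Both $d$ and $\iota$ preserve invariance and the degree $s$. We have $\iota^2=0$ and $\iota\,dx_a=x_a$, and Cartan's formula for the Lie derivative reads
$$\iota\, d\omega+d\,\iota\omega=s\,\omega\qquad(\omega\in\Omega_s^p).\tag{2}$$

Let $K^p_s$ be the kernel of $\iota$ on $\Omega^p_s$. Its elements are the invariant forms $t^s\phi$, where $\phi$ is a holomorphic $p$-form on $\mathbb H$.

Put $N=(CZ+D)^{-1}$. From $d(MZ)=N^t\,dZ\,N$ and $NJN^t=(\det N)J$ we get
$$M^*\alpha(F)=\alpha\bigl(NF(MZ)N^t\bigr),\qquad M^*\beta(F)=\det N\cdot\beta\bigl(NF(MZ)N^t\bigr).$$
Since $\det(CZ+D)=v^2j^2$, comparison with (1) gives isomorphisms
$$\mathcal M^+_s\xrightarrow{\ \sim\ }K^1_s,\quad F\mapsto t^s\alpha(F),\qquad\qquad \mathcal M^-_{s+2}\xrightarrow{\ \sim\ }K^2_s,\quad F\mapsto t^s\beta(F).\tag{3}$$
They turn multiplication by $f_a$ into multiplication by $x_a$. Substituting $dx_a=f_a\,dt+t\,df_a$ shows that
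$$\{f_a,f_b\}\longleftrightarrow\iota(dx_a\wedge dx_b),\qquad \{f_a,f_b,f_c\}\longleftrightarrow\iota(dx_a\wedge dx_b\wedge dx_c).\tag{4}$$
In particular, these brackets lie in $\mathcal M_2^+$ and $\mathcal M_5^-$ respectively.

## 3. Proof of the theorem

For $I\subset\{0,1,2,3\}$, let $dx_I$ be the wedge product of the $dx_a$, $a\in I$, in increasing order. Put $\nu=dx_0\wedge dx_1\wedge dx_2\wedge dx_3\in\Omega^4_4$. The following lemma is proved in §4.

**Division Lemma.** *The form $\nu$ is not identically zero. For every $\Gamma$-invariant holomorphic 4-form $\eta$ on $X$, the function $\eta/\nu$ is holomorphic.*

**Theorem 2.** *Every $\omega\in\Omega^p_s$ can be written uniquely as*
$$\omega=\sum_{|I|=p}P_I(x_0,\dots,x_3)\,dx_I$$
*with homogeneous polynomials $P_I$ of degree $s-p$. In particular, $\Omega^p_s=0$ for $s<p$.*

*Proof.* Since $\nu\not\equiv0$, the $x_a$ are algebraically independent, and $\omega=\sum P_I\,dx_I$ with unique meromorphic functions $P_I$. If $I'$ is the complement of $I$, then
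$$P_I=\pm\,\frac{\omega\wedge dx_{I'}}{\nu}.$$
By the lemma, $P_I$ is holomorphic. Hence $P_I\in\Omega^0_{s-p}$.

It remains to show that every $P\in\Omega^0_s$ is a homogeneous polynomial of degree $s$ in the $x_a$. We have $P=t^sg(Z)$, where $g^4$ is a modular form of weight $2s$. So (A) settles the case $s\le0$. For $s>0$, the first paragraph gives $dP=\sum P_a\,dx_a$ with $P_a\in\Omega^0_{s-1}$. Then $sP=\iota\,dP=\sum x_aP_a$, and induction on $s$ finishes the proof. ∎

*Proof of Theorem 1.* By Theorem 2, the spaces in (3) vanish for $s\le 0$. Let $s>0$. By (2), every $\omega\in K^p_s$ satisfies
$$\omega=\tfrac1s\,\iota\,d\omega .$$
Hence, for every $p\ge0$, we have an exact sequence
$$0\longrightarrow K^{p+1}_s\longrightarrow\Omega^{p+1}_s\xrightarrow{\ \iota\ }K^p_s\longrightarrow0.\tag{5}$$
The map $\iota$ is linear over functions. So Theorem 2 and (5) show that $K^p=\bigoplus_{s>0}K^p_s$ is generated over $\mathbb C[x_0,\dots,x_3]$ by the forms $\iota(dx_I)$ with $|I|=p+1$.

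(a) By (3) and (4), this is the statement just proved for $K^1$ and $K^2$.

(b) By (4) and the uniqueness in Theorem 2, a relation among the brackets is the same as a polynomial form $\sum P_I\,dx_I$ killed by $\iota$. Here $|I|=2$ for $\mathcal M^+$ and $|I|=3$ for $\mathcal M^-$. The two modules of relations are therefore $K^2$ and $K^3$. Expanding their generators $\iota(dx_a\wedge dx_b\wedge dx_c)$ and $\iota\nu$ gives exactly the stated relations.

(c) Theorem 2 gives $\dim\Omega^p_s=\binom4p\binom{s-p+3}3$. Also $K^0_s=\Omega^0_s$ and $K^4_s=0$. So (5) gives
$$\dim K^1_s=4\binom{s+2}3-\binom{s+3}3=3\binom{s+1}3+2\binom s2+\binom{s-1}1,$$
$$\dim K^2_s=4\binom s3-\binom{s-1}3=3\binom s3+\binom{s-1}2.$$
Put $s=r$ in the first formula and $s=r-2$ in the second. ∎

## 4. Proof of the Division Lemma

Let $f=(f_0,\dots,f_3)$ and $\partial_k=\partial/\partial Z_k$. Then
$$\nu=t^3\,W\,dt\wedge dZ_0\wedge dZ_1\wedge dZ_2,\qquad W=\det(f,\partial_0f,\partial_1f,\partial_2f).$$
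Let $\Delta=\{Z_1=0\}\subset\mathbb H$. The period matrices of polarized products of elliptic curves are the points of the translates $M\Delta$, $M\in\mathrm{Sp}_4(\mathbb Z)$.

**Step 1. $W$ has no zeros outside the translates of $\Delta$.**

Fix $Z$ outside these translates. For $z\in\mathbb C^2$ put
$$\vartheta(z)=\sum_{m\in\mathbb Z^2}e^{\pi iZ[m]+2\pi i\,m^tz},\qquad \theta_a(z)=\sum_{n\equiv a\ (2)}e^{\pi iZ[n]/2+2\pi i\,n^tz}.$$
The $\theta_a$ are even, and termwise expansion gives
$$\theta_a(z)=f_a+4\pi i\,\bigl(z_1^2\,\partial_0f_a+z_1z_2\,\partial_1f_a+z_2^2\,\partial_2f_a\bigr)+O(|z|^4).$$
Let $V$ be the span of these four Taylor polynomials of order two. We must show that $V=\langle1,z_1^2,z_1z_2,z_2^2\rangle$.

Multiplying two theta series and passing from the indices $m,m'$ to $m+m',\,m-m'$ gives
$$\vartheta(w+z)\,\vartheta(w-z)=\sum_a\theta_a(w)\,\theta_a(z).$$
So for every $w$, the Taylor polynomial of order two in $z$ of the left side lies in $V$. If $\vartheta(w)\neq0$, it has a nonzero constant term. If $\vartheta(w)=0$, it equals $-\ell_w(z)^2$, where $\ell_w$ is the differential of $\vartheta$ at $w$.

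By (B), the divisor of $\vartheta$ on $\mathbb C^2/(\mathbb Z^2+Z\mathbb Z^2)$ is a smooth curve of genus two. At its points, $\ell_w$ is nonzero and defines the tangent line. The tangent direction is not constant, since a curve of genus two has no nowhere vanishing vector field. It therefore takes infinitely many values, and we can choose three pairwise non-proportional $\ell_w$. Their squares span all binary quadratic forms. Hence $\dim V=4$ and $W(Z)\ne0$. In particular, $\nu\not\equiv0$.

**Step 2. $\eta/\nu$ has no pole along $\Delta\times\mathbb C^*$.**

The element $\operatorname{diag}(1,-1,1,-1)\in\Gamma$ changes the sign of $Z_1$ and fixes $Z_0$ and $Z_2$. It fixes every $f_a$, and hence also $t$. The coefficient of the invariant form $\eta$ is therefore odd in $Z_1$, so it is divisible by $Z_1$. It now suffices to show that $Z_1^2$ does not divide $W$.

Put $c=\pi i/2$, $q=e^{cZ_0}$, $q'=e^{cZ_2}$ and $u=4\cos\pi Z_1$. Then
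$$f_0=1+\cdots,\quad f_1=q\,(2+\cdots),\quad f_2=q'(2+\cdots),\quad f_3=qq'(u+\cdots),$$
where the dots are terms of positive degree in $q,q'$. The coefficient of $(qq')^2$ in $W$ is thus
$$\det\begin{pmatrix}1&2&2&u\\0&2c&0&cu\\0&0&0&\partial_1u\\0&0&2c&cu\end{pmatrix}=-4\pi^3\sin\pi Z_1,$$
which has a simple zero at $Z_1=0$.

**Step 3. $\eta/\nu$ has no pole along any $M\Delta\times\mathbb C^*$.**

Choose a holomorphic square root and lift $M\in\mathrm{Sp}_4(\mathbb Z)$ to the automorphism
$$\widetilde M(Z,t)=\bigl(MZ,\ t/\sqrt{\det(CZ+D)}\bigr)$$
of $X$. This lift acts on $x_0,\dots,x_3$ by an invertible linear substitution. It is enough to check this on the standard generators of $\mathrm{Sp}_4(\mathbb Z)$. For them, the definition of $f_a$ and Poisson summation give
$$f_a(Z+S)=i^{S[a]}f_a(Z),\qquad f_a(-Z^{-1})=\tfrac12\sqrt{\det(Z/i)}\,\sum_b(-1)^{a^tb}f_b(Z),$$
where $S$ is integral and symmetric. Consequently, $\widetilde M^*\nu$ is a nonzero constant multiple of $\nu$.

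For $\gamma\in\Gamma$, the automorphism $\widetilde M\gamma\widetilde M^{-1}$ of $X$ covers $M\gamma M^{-1}\in\Gamma$ and fixes $x_0=tf_0$. It is therefore the action of $M\gamma M^{-1}$ defined in §2. So $\widetilde M^*\eta$ is again $\Gamma$-invariant, and Step 2 applied to $\widetilde M^*\eta$ proves the claim.

**Conclusion.** By Step 1, any component of the polar divisor of $\eta/\nu$ is one of the countably many irreducible hypersurfaces $M\Delta\times\mathbb C^*$. Step 3 excludes all of these. Hence $\eta/\nu$ is holomorphic. ∎

This completes the proof of Theorem 1.

## 5. Remarks

**Remark 1 (Runge's theorem).** The form $t^{s-1}h(Z)\,dt\wedge dZ_0\wedge dZ_1\wedge dZ_2$ is invariant exactly when
$$h(MZ)=j^s\det(CZ+D)^3\,h(Z)=v^2j^{s+6}\,h(Z)\qquad(M\in\Gamma).$$
Runge's theorem ([R]; see [FS, §2]) says that the scalar forms with factors $j^r$ make up $R$, and those with factors $v^2j^r$ make up $\chi_5R$, where $\chi_5$ has weight 5.

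If this is granted, then every such $h$ is divisible by $\chi_5$. One such $h$ is $W$, which has weight 5 and is nonzero by the determinant in Step 2. So $W$ is a nonzero constant multiple of $\chi_5$, and the Division Lemma follows.

Conversely, the cases $p=0$ and $p=4$ of Theorem 2 are Runge's theorem, with $W$ as the generator of weight 5.

**Remark 2 (Bases).** Consider the products of a bracket with largest index $m$ and a monomial in $f_0,\dots,f_m$. They span $\mathcal M^\pm$, because for $k>m$ the relations (b) rewrite $f_k$ times that bracket in terms of brackets with largest index $k$. Counting these products according to $m$ gives exactly the sums in (c). So they form a basis of each $\mathcal M_r^\pm$.

**Remark 3 (Trivial multiplier system).** Since $j^{2k}=v^{2k}\det(CZ+D)^k$, the space of forms of type $\det^k\otimes\mathrm{Sym}^2$ with trivial multiplier system is $\mathcal M^+_{2k}$ for even $k$ and $\mathcal M^-_{2k}$ for odd $k$. Theorem 1 therefore also gives Wieber's generators and dimension formulas in this case.
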